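\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tOh}{\widetilde{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nxt}{\textup{next}}

\title{A Simple Linear-Time $n^{1/3}$-Approximation\\ for Longest Common Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How well can the Longest Common Subsequence (LCS) of two strings of length $n$ be approximated within a time budget $T \in [n,n^2]$? Bringmann, Cohen-Addad, and Das achieved ratio $\tOh((n^2/T)^{0.4})$ with high probability, by balancing four algorithms over three guessed parameters.

We give a short proof of their theorem that uses two algorithms and one guessed parameter. It relies only on elementary probability and the textbook algorithm for longest increasing subsequences. The proof also improves the ratio to $\tOh((n^2/T)^{1/3})$, and the algorithm outputs a common subsequence.
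\end{abstract}

\section{Introduction}

A longest common subsequence (LCS) of strings $x$ and $y$ is a longest string that can be obtained from each of them by deleting symbols. For strings of length $n$, dynamic programming finds one in time $O(n^2)$~\cite{WF74}, and the exponent is optimal under the Strong Exponential Time Hypothesis~\cite{ABW15,BK15}. It is therefore natural to ask what approximation ratio is possible in time $T \ll n^2$.

Subsampling gives ratio about $(n^2/T)^{1/2}$. Hajiaghayi, Seddighin, Seddighin, and Sun~\cite{HSSS19} were the first to do better in linear time, with ratio $O(n^{0.497956})$ in expectation. Bringmann, Cohen-Addad, and Das~\cite{BCD21} then obtained ratio $\tOh(n^{0.8}/T^{0.4})$ in time $O(T)$, with high probability and for all $T \in [n,n^2]$. Subsequently, Nosatzki~\cite{Nos21} showed that the length of the LCS can be estimated within a factor $n^{o(1)}$ in linear time. That argument is a brief reduction to the sublinear-time estimator for longest increasing subsequences of Andoni, Nosatzki, Sinha, and Stein~\cite{ANSS22}. The difficulty lies in the estimator, which needs two mutually recursive algorithms and a dedicated sampling data structure. Other recent work gives a deterministic $\tOh(n^{3/4})$-approximation in near-linear time~\cite{BGK25} and a slightly subquadratic approximation scheme~\cite{MR26}.

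\subsection{Our Contribution}

We give an elementary proof of the following result.

\begin{theorem}\label{thm:main}
For strings $x,y$ of length $n \ge 1$ and any $T \in [n,n^2]$, a randomized algorithm with worst-case running time $O(T)$ outputs a common subsequence of $x$ and $y$ whose length is, with high probability, within a factor $\tOh((n^2/T)^{1/3})$ of the optimum.
\end{theorem}

Since $(n^2/T)^{1/3} \le (n^2/T)^{0.4} = n^{0.8}/T^{0.4}$, this implies \cite[Theorem~1]{BCD21} for every $T$. Our main contribution is the simplicity of the proof. For estimating the length in time $O(n^{2-\varepsilon})$ with fixed $\varepsilon>0$, the ratio of~\cite{Nos21} is better than ours. For outputting a subsequence in linear time, we are not aware of an earlier improvement on the exponent $0.4$.

\section{Technical Overview}

We aim for ratio $O(k)$ in time $\tOh(n + n^2/k^3)$. Let $L$ be the length of the LCS, so that our goal is a common subsequence of length $t \approx L/k$. Cut an LCS into $\Theta(k)$ segments of $\Theta(t)$ matches each. Most segments span at most $m = n/k$ positions in both strings. We distinguish whether the matched symbols occur more or less often than $h \approx t/k$ times within the span of their segment.

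Algorithm~1 handles symbols that are frequent in both strings. Here it is enough to take one symbol from each of $k$ segments and match it $h$ times. A dynamic program over a sample of the positions of $x$ does this in time $\tOh(n)$.

Algorithm~2 handles symbols that are rare in one string. Here it is enough to recover a single segment. If we knew its location, this would take time $\tOh(mh)$, since only $h$ occurrences of each symbol matter. The key observation is that \emph{$k$ candidate locations cost no more than one, provided that they are increasing in both strings}. We evaluate all candidates on a sparse sample, drop the worse half, double the sampling rate, and repeat. If the right candidate survives, we solve it exactly. If it is dropped, then the solutions of the candidates that beat it can be concatenated, and their total length is already $\Omega(t)$. We take the candidates from a line with random offset and random slope. About $n/L$ such lines suffice to hit a segment, so the total time is $\tOh(\frac nL \cdot mh) = \tOh(n^2/k^3)$.

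\subparagraph*{Comparison with the Previous Approaches.}
The distinction between locally frequent and rare symbols, the thinning of repeated symbols, and the use of a random diagonal go back to~\cite{HSSS19}. Our Algorithm~1 extends the standard $\sqrt n$-approximation, as presented there, from single symbols to runs. From~\cite{BCD21} we take the idea of testing a block at geometrically increasing sampling rates, the observation that many moderately good blocks add up along a diagonal, and the subsampling step that removes logarithmic factors from the running time. The rule of dropping the worse half is the sequential halving of Karnin, Koren, and Somekh~\cite{KKS13} for multi-armed bandits. Lemma~\ref{lem:line} is a discrete form of the classical second-moment argument for projecting a planar set in a random direction, cf.~\cite{Kau68}.

The new step is to run sequential halving along a random line, where a wrong elimination is itself a solution. This one procedure takes the place of Algorithms~3 and~4 of~\cite{BCD21} and their decision subroutine, while our dynamic program takes the place of their Algorithms~1 and~2. We never estimate numbers of matching pairs or search pairs of blocks for frequent symbols. Their parameters $\lambda$ and $\mu$ disappear, and so does the balancing of regimes.

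\subparagraph*{Organization of the Paper.}
After fixing notation in Section~\ref{sec:prelim}, we prove the lemmas on halving and on random lines in Section~\ref{sec:tools}. Section~\ref{sec:algo} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $[n] = \{1,\ldots,n\}$. Logarithms are binary, $1$ counts as a power of two, and $\tOh$ suppresses factors $\log^{O(1)} n$. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$ for any desired constant $c$. We work on a word RAM and, as in~\cite{BCD21}, the alphabet is a subset of $[O(n)]$. We use the Chernoff bounds for a binomial random variable $Z$:
\begin{equation}\label{eq:chernoff}
\Pr\big[Z \le \Ex[Z]/2\big] \le e^{-\Ex[Z]/8}, \qquad \Pr\big[Z \ge 2\,\Ex[Z]\big] \le e^{-\Ex[Z]/3}.
\end{equation}

\subparagraph*{String Notation.}
The symbol at position $u$ of $x$ is $x[u]$, and $L = L(x,y)$ is the length of an LCS. After sorting the positions of a string by symbol and then by position, in time $\tOh(n)$, binary search finds the $j$-th occurrence of a given symbol before or after a given position in time $O(\log n)$.

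\subparagraph*{Matching Pairs.}
We call $(u,v)$ a \emph{matching pair} if $x[u]=y[v]$. A \emph{chain} is a sequence of matching pairs that strictly increases in both coordinates. Chains describe common subsequences, and a longest chain has length $L$.

\begin{theorem}[\cite{Fre75,HS77}]\label{thm:chain}
A longest chain within a given set of $M$ matching pairs can be found in time $O(1 + M \log n)$.
\end{theorem}

Indeed, sort the pairs by increasing $u$, breaking ties by decreasing $v$, and compute a longest strictly increasing subsequence of the values $v$.

\section{New Basic Tools}\label{sec:tools}

In this section $x$ and $y$ have length $n \ge 2$ and have been sorted as above, $k \le n$ are powers of two, $m := n/k$, and $h \ge 1$ is an integer. For $i \in [k]$, \emph{block} $i$ consists of the positions $(i-1)m + r$ of $x$ with \emph{offset} $r \in [m]$.

For $i \in [k]$ and any integer $b$, the \emph{window} $W(i,b)$ is the set of matching pairs $(u,v)$ such that
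\begin{itemize}
\item $u$ lies in block $i$ and $b \le v < b+m$, and
\item $v$ is one of the first $h$ occurrences of the symbol $x[u]$ in $y$ at positions $\ge b$.
\end{itemize}
Windows are never built in full. For a given $u$, we can list the at most $h$ pairs $(u,v) \in W(i,b)$ in time $\tOh(h)$.

\subsection{Halving Algorithm}

\begin{lemma}[Halving Algorithm]\label{lem:halving}
Given integers $b_1,\ldots,b_k$ with $b_{i+1} \ge b_i + m$, we can compute a chain in expected time $\tOh(k+mh)$ with the following guarantee. If some window $W(i,b_i)$ contains a chain of length $t \ge 8k$, then with probability at least $2/5$ the output has length at least $t/4$.
\end{lemma}

\begin{proof}
Start with $S = [k]$. For $s = k, k/2, \ldots, 1$ perform the following round, at whose start $|S|=s$.
\begin{enumerate}
\item Sample $P_s \subseteq [m]$ by including each offset independently with probability $1/s$.
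\item For each $i \in S$, use Theorem~\ref{thm:chain} to find a longest chain $C_i$ among the pairs $(u,v) \in W(i,b_i)$ for which the offset of $u$ is in $P_s$.
\item Record the concatenation of the chains $C_i$, $i \in S$, in increasing order of $i$.
\item Keep in $S$ the $\lfloor s/2 \rfloor$ indices with the longest chains, and drop the others.
\end{enumerate}
Output the longest recorded concatenation. It is a chain, because $b_{i+1} \ge b_i+m$.

\subparagraph*{Approximation Guarantee:}
Fix a chain of length $t$ in a window $W(j,b_j)$. Its pairs have $t$ distinct offsets. By~\eqref{eq:chernoff}, every set $P_s$ contains at least $t/(2s)$ of them, except with probability at most
\[ \sum_s e^{-t/(8s)} \le e^{-1}+e^{-2}+e^{-4}+\cdots < 3/5. \]
Suppose that every $P_s$ does. As $S$ ends up empty, $j$ is dropped in some round $s$. In this round $C_j$ has length at least $t/(2s)$, and hence so do the chains of all $\lfloor s/2 \rfloor$ kept indices. The recorded concatenation thus has length at least $(\lfloor s/2 \rfloor+1) \cdot t/(2s) \ge t/4$.

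\subparagraph*{Running Time:}
Sampling $P_s$ takes time $O(m)$. Step~2 considers $s|P_s|$ positions $u$, which is $m$ in expectation, with at most $h$ pairs each. So each of the $1+\log k$ rounds takes expected time $\tOh(k+mh)$.
\end{proof}

\subsection{Random Lines}

To draw a \emph{random line}, pick $\alpha \in \{1-2n,\ldots,n\}$ and $\beta \in \{n,\ldots,2n-1\}$ uniformly and independently, and set
\[ b_i := \alpha + \lfloor \beta i/k \rfloor \qquad \text{for } i \in [k]. \]
Since $\beta/k \ge m$, we have $b_{i+1} \ge b_i+m$, as Lemma~\ref{lem:halving} requires. The line \emph{hits} a point $(i,b)$ if $b_i=b$.

\begin{lemma}[Random Line]\label{lem:line}
Let $G \subseteq [k] \times [n]$ be non-empty and contain at most $m$ points $(i,b)$ for each $i$. Then a random line hits some point of $G$ with probability $\Omega(|G|/(n \log n))$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of points of $G$ that are hit. Fix $(i,b) \in G$. For each $\beta$, exactly one of the $3n$ values of $\alpha$ makes the line hit $(i,b)$. Hence $\Ex[Z] = |G|/(3n)$, and $\beta$ remains uniform when we condition on hitting $(i,b)$.

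Under this condition, another point $(i',b')$ can be hit only if $d := |i'-i| \ge 1$ and $|\beta(i'-i)/k - (b'-b)| < 1$. This confines $\beta$ to an interval of length $2k/d$, which contains at most $3k/d$ integers. So $(i',b')$ is hit with conditional probability at most $3k/(dn) = 3/(dm)$. For each $d$ there are at most $2m$ such points in $G$, and thus
\[ \Ex[Z \mid (i,b) \text{ is hit}] \le 1 + \sum_{d=1}^{k} 2m \cdot \frac{3}{dm} = O(\log n). \]
Multiplying by $\Pr[(i,b) \text{ is hit}]$ and summing over $G$ gives $\Ex[Z^2] = O(\log n) \cdot \Ex[Z]$. By the Cauchy--Schwarz inequality, $\Pr[Z>0] \ge \Ex[Z]^2/\Ex[Z^2] = \Omega(|G|/(n\log n))$.
\end{proof}

\section{Main Algorithm}\label{sec:algo}

We first reduce Theorem~\ref{thm:main} to the following relaxed statement, by the same routine steps as in~\cite{BCD21}.

\begin{theorem}[Relaxed Version]\label{thm:relaxed}
Let $k \le n$ be powers of two, $n \ge 2$. Given strings $x,y$ of length at most $n$, we can compute a common subsequence in expected time $\tOh(n+n^2/k^3)$. If $L \ge 30k$, it has length $\Omega(L/k)$ with probability at least $\delta$, for an absolute constant $\delta>0$.
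\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:relaxed}]
We may assume that $n$ exceeds a large constant. Let $k$ be the smallest power of two with $k^3 \ge n^2/T$, so $k \le 2(n^2/T)^{1/3} \le 2n^{1/3}$.

Consider Theorem~\ref{thm:relaxed} for a length bound $N \in [k,n]$. If we stop its algorithm after $2/\delta$ times its expected time bound, then by Markov's inequality it still succeeds with probability at least $\delta/2$. The best of $O(\log n)$ such runs succeeds w.h.p., and they take worst-case time $O((N+N^2/k^3)\log^C n)$ for some constant $C \ge 1$.

Choose powers of two $q \in [\log^C n, 2\log^C n)$ and $N \in [2n/q,4n/q)$, and note that $k \le N \le n$. Keep each position of $x$ and of $y$ independently with probability $1/q$. By~\eqref{eq:chernoff}, w.h.p.\ the resulting strings $x',y'$ have length at most $N$. If they do, we apply the above procedure to them, in time $O(n+n^2/k^3) = O(T)$. We also find a symbol common to $x$ and $y$, if there is one, in time $O(n)$ using a table indexed by the alphabet. We output the longer result.

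If $L \le 60kq^2\log^2 n$, then the common symbol (or the empty string, if $L=0$) is an $\tOh(k)$-approximation. Otherwise, since the pairs of a longest chain survive independently with probability $1/q^2$, by~\eqref{eq:chernoff} we have $L(x',y') \ge L/(2q^2) \ge 30k$ w.h.p. The output then w.h.p.\ has length $\Omega(L/(kq^2))$, which is again an $\tOh(k)$-approximation.
\end{proof}

We now prove Theorem~\ref{thm:relaxed}. Pad $x$ and $y$ to length $n$ with two different new symbols and sort their positions, so that we are in the setting of Section~\ref{sec:tools}. Our algorithms always output common subsequences, and their time bounds hold for every input. For the approximation guarantee we assume $L \ge 30k$.

\subsection{Segments and Parameter Guessing}

\subparagraph*{Parameter Guessing:}
Let $t := \lfloor L/(30k) \rfloor \ge L/(60k)$. The algorithms do not know $t$ and take only a parameter $h$, for which we will try powers of two. The \emph{correct} $h$ is the smallest power of two with $t \le 8kh$. By minimality,
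\begin{equation}\label{eq:h}
\text{if the correct $h$ is at least $2$, then} \quad t > 4kh \ge 8k \quad \text{and} \quad k^2h \le kt \le n.
\end{equation}

\subparagraph*{Segments:}
Fix a chain of length $30kt \le L$ and cut it into $5k$ \emph{segments} of $6t$ consecutive pairs. The first $t$ pairs of a segment are its \emph{anchors}. Its \emph{span} in $x$ is the interval from its first to its last position in $x$, and likewise in $y$. A segment is \emph{short} if both spans have at most $m$ positions.

Let $h$ be correct. A pair $(u,v)$ of a segment is \emph{rare in $y$} if its symbol occurs fewer than $h$ times in $y$ from the start of the span up to and including $v$. Being \emph{rare in $x$} is defined symmetrically. A pair that is rare in neither string is \emph{frequent}.

\begin{lemma}\label{lem:cases}
At least one of the following cases holds.
\begin{itemize}
\item[\textup{(F)}] There are $k$ segments that each contain at least $t$ frequent pairs.
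\item[\textup{(X)}] There are $k$ short segments that each contain at least $2t$ non-anchor pairs that are rare in $x$.
\item[\textup{(Y)}] There are $k$ short segments that each contain at least $2t$ non-anchor pairs that are rare in $y$.
\end{itemize}
In Cases \textup{(X)} and \textup{(Y)}, the correct $h$ is at least $2$.
\end{lemma}

\begin{proof}
The spans in each string are disjoint, so fewer than $k$ of them have more than $m = n/k$ positions. Hence at least $3k$ segments are short. Among the $5t$ non-anchor pairs of a segment, at least $t$ are frequent, or at least $2t$ are rare in $x$, or at least $2t$ are rare in $y$. One of these three alternatives is shared by $k$ short segments. Finally, for $h=1$ no pair is rare.
\end{proof}

\subsection{Algorithm 1: Frequent Symbols}

\begin{theorem}[Algorithm 1]\label{thm:alg1}
Given $h \ge 1$, we can compute a common subsequence in expected time $\tOh(n)$. If $h$ is correct and Case~\textup{(F)} holds, it has length at least $t/32$ with probability $\Omega(1)$.
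\end{theorem}

\begin{proof}
The \emph{run} of a position $u$ of $x$ consists of $u$ and the $h-1$ occurrences of the symbol $x[u]$ closest before $u$, provided that they exist. A sequence of runs is \emph{feasible} if each run ends before the next one starts and the string they spell is a subsequence of $y$. This string is then a common subsequence. The algorithm has two steps.
\begin{enumerate}
\item Sample each position of $x$ independently with probability $1/k$. Let $u_1<\ldots<u_N$ be the sampled positions that have a run.
\item Find a longest feasible sequence consisting of at most $k$ of these runs, and output the string it spells.
\end{enumerate}
Step~2 is a dynamic program. For $0 \le j \le N$ and $0 \le s \le k$, let $D[j,s]$ be the length of the shortest prefix of $y$ into which some feasible sequence of $s$ runs of $u_1,\ldots,u_j$ embeds, or $\infty$ if there is none. Thus $D[j,0]=0$, and $D[0,s]=\infty$ for $s \ge 1$. Let $\pi(j)<j$ count the positions among $u_1,\ldots,u_N$ that lie before the start of the run of $u_j$. Let $\nxt(\sigma,v)$ be the $h$-th occurrence of $\sigma$ in $y$ after position $v$, or $\infty$ if there is none. The run of $u_j$ is either unused or used last, and $\nxt$ is monotone in $v$, so
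\[ D[j,s] = \min\big\{ D[j-1,s],\; \nxt\big(x[u_j],\, D[\pi(j),s-1]\big) \big\}. \]
We take the largest $s$ with $D[N,s]<\infty$ and trace back.

\subparagraph*{Approximation Guarantee:}
Fix $k$ segments as in Case~(F), and $t$ frequent pairs in each. Let $Z$ count those segments in which the $x$-position $u$ of at least one fixed pair is sampled. For such a $u$, the run of $u$ lies within the segment's span in $x$, and its symbol occurs at least $h$ times within the segment's span in $y$. Taking one such run from each of the $Z \le k$ segments gives a feasible sequence, so the output has length at least $hZ$.

The variable $Z$ is binomial, with
\[ \Ex[Z] = k\big(1-(1-1/k)^t\big) \ge k\big(1-e^{-t/k}\big) \ge \min\{k,t\}/2 \ge 1/2. \]
By~\eqref{eq:chernoff}, with probability at least $1-e^{-1/16}$ we have $hZ \ge h\min\{k,t\}/4 \ge t/32$, where we used $t \le 8kh$.

\subparagraph*{Running Time:}
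Since $\Ex[N] \le n/k$, the table has $O(n)$ entries in expectation. Each takes time $O(\log n)$.
\end{proof}

\subsection{Algorithm 2: Rare Symbols}

\begin{theorem}[Algorithm 2]\label{thm:alg2}
Given a power of two $h \le n/k^2$, we can compute a common subsequence in expected time $\tOh(n^2/k^3)$. If $h$ is correct and Case~\textup{(Y)} holds, it has length at least $t/4$ with probability $\Omega(1)$.
\end{theorem}

\begin{proof}
Perform $R := n\log n/(k^2h)$ independent trials of the following steps, and output the longest chain found.
\begin{enumerate}
\item Draw a random line $b_1,\ldots,b_k$.
\item Run the halving algorithm (Lemma~\ref{lem:halving}) on it.
\end{enumerate}

\subparagraph*{Approximation Guarantee:}
Fix $k$ segments as in Case~(Y) and consider one of them. Being short, it meets at most two blocks. So some block $i$ contains the $x$-positions of $t$ of its non-anchor pairs that are rare in $y$; we \emph{assign} the segment to one such block. Let $b$ be the $y$-position of any anchor of the segment. Each of these $t$ rare pairs $(u,v)$ satisfies $b<v<b+m$, and its symbol occurs fewer than $h$ times in $y$ from $b$ to $v$. Hence the window $W(i,b)$ contains a chain of length $t$.

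Let $G$ be the set of all points $(i,b)$ obtained in this way. Different anchors have different $b$, so $|G|=kt$. A segment assigned to block $i$ uses at least $t$ of the block's $m$ positions and adds $t$ points to $G$. Thus $G$ has at most $m$ points for each $i$. By Lemma~\ref{lem:line} and~\eqref{eq:h}, a random line hits $G$ with probability $\Omega(kt/(n\log n)) = \Omega(1/R)$. If it does, then since $t \ge 8k$ by~\eqref{eq:h}, Step~2 finds a chain of length at least $t/4$ with probability at least $2/5$. Therefore some trial succeeds with probability $1-(1-\Omega(1/R))^R = \Omega(1)$.

\subparagraph*{Running Time:}
From $h \le n/k^2$ we get $k \le m$, so one trial takes expected time $\tOh(mh)$. In total this is
\[ \tOh(R \cdot mh) = \tOh\Big(\frac{n}{k^2h} \cdot \frac nk \cdot h\Big) = \tOh(n^2/k^3). \qedhere \]
\end{proof}

\subsection{Combining the Algorithms}

Run Algorithm~1 for every power of two $h \le n$. Run Algorithm~2 for every power of two $h \le n/k^2$, once on $(x,y)$ and once on $(y,x)$. Output the longest common subsequence found. The expected time is $\tOh(n+n^2/k^3)$.

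Now apply Lemma~\ref{lem:cases}. In Case~(F), Algorithm~1 is run with the correct $h$. In Cases~(Y) and~(X), the correct $h$ is at most $n/k^2$ by~\eqref{eq:h}, so Algorithm~2 is run with it, and exchanging the strings turns Case~(X) into Case~(Y). By Theorems~\ref{thm:alg1} and~\ref{thm:alg2}, in every case the output has length at least $t/32 = \Omega(L/k)$ with probability $\Omega(1)$. This proves Theorem~\ref{thm:relaxed}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ABW15}
A.~Abboud, A.~Backurs, and V.~Vassilevska Williams.
Tight hardness results for LCS and other sequence similarity measures.
In \emph{FOCS}, 2015.

\bibitem{ANSS22}
A.~Andoni, N.~S.~Nosatzki, S.~Sinha, and C.~Stein.
Estimating the longest increasing subsequence in nearly optimal time.
In \emph{FOCS}, 2022. arXiv:2112.05106.

\bibitem{BGK25}
I.~Boneh, S.~Golan, and M.~Kraus.
Deterministic longest common subsequence approximation in near-linear time.
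arXiv:2507.22486, 2025.

\bibitem{BCD21}
K.~Bringmann, V.~Cohen-Addad, and D.~Das.
A linear-time $n^{0.4}$-approximation for longest common subsequence.
arXiv:2106.08195, 2021.

\bibitem{BK15}
K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time warping.
In \emph{FOCS}, 2015.

\bibitem{Fre75}
M.~L.~Fredman.
On computing the length of longest increasing subsequences.
\emph{Discrete Mathematics}, 11(1):29--35, 1975.

\bibitem{HSSS19}
M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and X.~Sun.
Approximating LCS in linear time: Beating the $\sqrt n$ barrier.
In \emph{SODA}, 2019. arXiv:2003.07285.

\bibitem{HS77}
J.~W.~Hunt and T.~G.~Szymanski.
A fast algorithm for computing longest common subsequences.
\emph{Communications of the ACM}, 20(5):350--353, 1977.

\bibitem{KKS13}
Z.~Karnin, T.~Koren, and O.~Somekh.
Almost optimal exploration in multi-armed bandits.
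In \emph{ICML}, PMLR 28(3):1238--1246, 2013.

\bibitem{Kau68}
R.~Kaufman.
On Hausdorff dimension of projections.
\emph{Mathematika}, 15:153--155, 1968.

\bibitem{MR26}
X.~Mao and A.~Rubinstein.
Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time.
arXiv:2603.29702, 2026.

\bibitem{Nos21}
N.~S.~Nosatzki.
Approximating the longest common subsequence problem within a sub-polynomial factor in linear time.
arXiv:2112.08454, 2021.

\bibitem{WF74}
R.~A.~Wagner and M.~J.~Fischer.
The string-to-string correction problem.
\emph{Journal of the ACM}, 21(1):168--173, 1974.

\end{thebibliography}

\end{document}
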